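\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{Random trees with doubling events: limit laws and Bodini's question}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two random trees considered by Bj\"ornberg and Mailler. For the random recursive tree with doubling events, we prove an almost sure local limit theorem for the height profile and find the height together with its Gaussian fluctuations. We also obtain limit laws for the size and for the degree counts. For Bodini's tree, which doubles everywhere, we show that the size after $n$ steps is asymptotic to $c\,n\log n$ in $L^1$, but not almost surely. Here $c=4.311\ldots$ is the height constant of the binary search tree.
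\end{abstract}

\section{Introduction}

\subsection{Models and motivation}

This paper concerns two growing trees in which a single step can copy an entire subtree. To \emph{double} a node $v$ of a finite rooted tree means to cut off the subtree rooted at $v$, put a new node in its place, and attach two copies of the subtree to this new node. Both processes start from a single node and choose a uniformly random node at each step.
\begin{itemize}
\item In the \emph{random recursive tree with doubling events} $(\tau_n)_{n\ge0}$, the chosen node is doubled if it is the root, and receives a new child otherwise.
\item In the \emph{tree doubling everywhere} $(\tau^\infty_n)_{n\ge0}$, the chosen node is always doubled.
\end{itemize}
Bodini asked for the size of the second tree and proposed the first as a simplification. Both were studied by Bj\"ornberg and Mailler~\cite{BM}, and we know of no later work on either.

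Write $|u|$ for the height of a node $u$. Let $H_n$ be the height of $\tau_n$, let $B_n=|\tau_n|-1$, and let $\kappa(n)$ be the number of doublings in the first $n$ steps. Put $\mu=1+\log2$. We use the following results of \cite[Proposition~1.1, Theorem~1.3, Lemma~2.1 and Proposition~2.3]{BM}. Almost surely, $n\le B_n\le n^{1+o(1)}$ and $\sum_{n\geq1} 1/B_n=\infty$, and the proportion of nodes with $i$ children tends to $2^{-i-1}$. Moreover, $B_n/n$ is tight and
\begin{equation}\label{eq:kappa}
\frac{\kappa(n)-\mu^{-1}\log n}{\mu^{-3/2}\sqrt{\log n}}\Rightarrow\mathcal N(0,1).
\end{equation}

The profile theorem \cite[Theorem~1.4]{BM} says that the heights of $k$ uniform nodes, centred and scaled, converge in law to $(V+W_1,\dots,V+W_k)$. The $W_i$ are independent standard Gaussians, and the law of $V$ is not identified. That paper also proves the lower bounds $\liminf H_n/\log n\ge(1+\mathrm e)/\mu$ and $\EE|\tau_n^\infty|\ge\frac{n-1}2\log_2\frac{n-1}{\mathrm e}$. It leaves open the weak convergence of $B_n/n$, the fluctuations of the degrees, the comparison of $H_n$ with the height of the random recursive tree, and the growth of $|\tau_n^\infty|$. We answer all of these questions.

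\subsection{Main results}

Let $\hat D$ be a Poisson counting process of rate one, and set
\[
I=\int_0^\infty \mathrm e^{-r}2^{-\hat D(r)}\,dr,\qquad d\QQ=\frac1{\mu I}\,d\PP .
\]
We will see that $\QQ$ is a probability measure. It describes the most recent doublings, seen backwards from a late step.

\begin{proposition}[Size]\label{prop:size}
As $n\uparrow\infty$, $n/|\tau_n|$ converges in distribution to $I$ under $\QQ$.
\end{proposition}

Laws of this form are known as entrance laws of self-similar Markov processes; see Bertoin and Caballero~\cite{BC} and Bertoin and Yor~\cite{BY}.

Next, let $U_{\ge i}(n)$ be the number of nodes of $\tau_n$ with at least $i$ children. Fix $m\ge1$, and define $m\times m$ matrices by $J_{ij}=\mathbf 1_{i=j+1}$ and $\Sigma_{ij}=2^{-i}\mathbf 1_{i=j}-2^{-i-j}$.

\begin{theorem}[Degree fluctuations]\label{th:deg}
Jointly with the convergence in Proposition~\ref{prop:size},
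\[
\Big(\frac{U_{\ge i}(n)-2^{-i}|\tau_n|}{\sqrt{|\tau_n|}}\Big)_{1\le i\le m}\Rightarrow\Gamma^{1/2}N,
\qquad
\Gamma=\int_0^\infty 2^{\hat D(r)}\mathrm e^{-3r}\,\mathrm e^{rJ}\Sigma\,\mathrm e^{rJ^\top}dr,
\]
where $\hat D$ has law $\QQ$ and $N$ is an independent standard Gaussian vector.
\end{theorem}

Taking $\hat D\equiv0$ gives the Gaussian limit that Mahmoud and Smythe~\cite{MS} found for the random recursive tree. Here $\Gamma$ is random, so the limit is not Gaussian.

We now turn to the profile. Let $X_n(k)$ be the number of nodes of $\tau_n$ at height $k$, and put
\[
\lambda_n=\log B_n-\kappa(n)\log 2 .
\]
We will see that $\lambda_n\sim\kappa(n)\sim\mu^{-1}\log n$ almost surely. Define $z_-=0.3517\ldots$ and $z_+=3.3443\ldots$ by
\[
z_-+\log(2z_-)=0,\qquad z_+\log z_+-z_+=\log2 .
\]

\begin{theorem}[Height profile]\label{th:profile}
Almost surely, the following hold as $n\uparrow\infty$.
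\begin{enumerate}
\item[(a)] There is a random analytic function $\mathcal W\colon(z_-,z_+)\to(0,\infty)$ with $\mathcal W(1)=1$ such that, uniformly for $j/\lambda_n$ in compact subsets of $(z_-,z_+)$,
\[
\frac{X_n(\kappa(n)+j)}{|\tau_n|}\sim\mathcal W\Big(\frac j{\lambda_n}\Big)\,\mathrm e^{-\lambda_n}\frac{\lambda_n^j}{j!}.
\]
\item[(b)] Uniformly for $0\le k\le\kappa(n)+z_-\lambda_n$, we have $\log X_n(k)=k\log(1/z_-)+o(\log n)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Height]\label{th:height}
Almost surely, $H_n/\log n\to\gamma:=(1+z_+)/\mu=2.5658\ldots$. Moreover, let $u_n^{(1)},\dots,u_n^{(k)}$ be independent uniform nodes of $\tau_n$. Then
\[
\sqrt{\frac{\mu}{\log n}}\,\Big(\big(|u^{(i)}_n|-\tfrac2\mu\log n\big)_{i\le k},\ H_n-\gamma\log n\Big)
\Rightarrow\Big(\big(\tfrac{1-\log2}{\mu}\,G+W_i\big)_{i\le k},\ -\tfrac{\alpha}{\mu}\,G\Big),
\]
where $G,W_1,\dots,W_k$ are independent standard Gaussians and $\alpha=\frac{(z_+-1)\log 2}{\log z_+}-1=0.345\ldots$.
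\end{theorem}

Thus the variable $V$ of \cite{BM} is Gaussian, and it is perfectly negatively correlated with the fluctuations of the height. Since $\gamma<\mathrm e$, the tree is shorter than the random recursive tree, whose height is asymptotic to $\mathrm e\log n$ by Pittel~\cite{Pit}. The interval in Theorem~\ref{th:profile}(a) cannot be widened. Above $z_+$ there are no nodes, and below $z_-$ part (b) gives exponentially more nodes than the Poisson formula.

The proof of (a) uses the martingale method of Biggins~\cite{Big}, which was applied to profiles of trees in \cite{CDJ,CKMR}. It is available here because, given the doubling times, the tree is a branching random walk with immigration. Such walks in random environment are studied by Li, Huang and Wang~\cite{LHW}. Without immigration, Wang and Huang~\cite{WH} proved uniform convergence of the martingales, and Mallein and Mi{\l}o\'s~\cite{MM} found the maximum up to and including its logarithmic correction. We prove the estimates we need directly.

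Our last result answers Bodini's question. Let $c=4.311\ldots$ be the solution $c>2$ of $c\log(2\mathrm e/c)=1$. This is Devroye's constant~\cite{Dev} for the height of the binary search tree.

\begin{theorem}[Doubling everywhere]\label{th:every}
As $n\uparrow\infty$,
\[
\EE|\tau_n^\infty|\sim c\,n\log n\qquad\text{and}\qquad\frac{|\tau_n^\infty|}{n\log n}\to c\quad\text{in }L^1 .
\]
Almost surely, this ratio has lower limit $c$ and upper limit at least $2c$. Almost surely, the average height of the nodes of $\tau_n^\infty$ is asymptotic to $c\log n$, and the height $H_n^\infty$ of the tree satisfies
\[
\frac{H_n^\infty}{\log n}\to\frac{(2-2/c)^c}{\log(c/2)}=8.28\ldots .
\]
\end{theorem}

Sections~\ref{sec:size}, \ref{sec:deg} and \ref{sec:heights} treat the size, the degrees and the heights of $\tau_n$, in this order. Section~\ref{sec:every} proves Theorem~\ref{th:every} and can be read on its own. The letter $C$ denotes a constant that may change from line to line.

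\section{The number of nodes and the recent doubling times}\label{sec:size}

Since $B_{n+1}$ equals either $B_n+1$ or $2(B_n+1)$, we have
\[
\lambda_1=0,\qquad\lambda_{n+1}-\lambda_n=\log(1+1/B_n).
\]
In particular $\lambda_n\to\infty$. The conditional probability that step $n+1$ is not a doubling is $B_n/(B_n+1)=\mathrm e^{-(\lambda_{n+1}-\lambda_n)}$. We may therefore take a Poisson process $P$ of rate one, and let step $n+1$ be a doubling exactly when $P$ has a point in $(\lambda_n,\lambda_{n+1}]$.

Set $\kappa[s]=\kappa(k)$ for $s\in[\lambda_k,\lambda_{k+1})$, and $\kappa[s]=0$ for $s<0$. For $r\geq0$ put $\hat\kappa_n(r)=\kappa(n)-\kappa[\lambda_n-r]$. The integral of $\mathrm e^s2^{\kappa[s]}$ over each interval $[\lambda_k,\lambda_{k+1})$ equals $1$, so
\begin{equation}\label{eq:n}
n-1=\int_0^{\lambda_n}\mathrm e^s2^{\kappa[s]}ds=B_n\int_0^{\lambda_n}\mathrm e^{-r}2^{-\hat\kappa_n(r)}dr .
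\end{equation}

\begin{lemma}\label{lem:past}
The measure $\QQ$ is a probability. For each $j$, the first $j$ jump times of $\hat\kappa_n$ converge jointly in law to those of $\hat D$ under $\QQ$. Moreover, $\Theta_n:=\sup_{r\ge0}2^{\hat\kappa_n(r)-6r/5}$ is tight.
\end{lemma}

\begin{proof}
\emph{A stationary model.} Take a stationary renewal process on $\mathbb R$ whose gaps are $\log2$ plus a standard exponential variable. Let $\xi\colon\mathbb R\to\mathbb R$ be the function of slope one, with jumps of size $\log 2$, whose values just after the jumps are the renewal points. It is defined up to a time shift, which we fix arbitrarily. The times between its jumps are independent standard exponentials, except for one that comes from a size-biased gap. Their joint law is thus absolutely continuous with respect to the i.i.d.\ law.

Put $\mathcal A(s)=\int_{-\infty}^s\mathrm e^{\xi(u)}du$ and $\theta=\mathcal A^{-1}$. Let $\hat D_x(r)$ be the number of jumps of $\xi$ in $(\theta(x)-r,\theta(x)]$. Translating the renewal process by $y$ multiplies $\mathcal A$ by $\mathrm e^y$, up to a time shift. Hence the law of the set of jumps, seen from $\theta(x)$, does not depend on $x$. In particular there is almost surely no jump at $\theta(x)$.

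We have $(\log\mathcal A)'(s)=1/I(\hat D_{\mathcal A(s)})\ge1$ for almost every $s$. So, for bounded measurable $F\geq 0$,
\[
\frac1{\log x}\int_1^xF(\hat D_y)\frac{dy}y=\frac1{\log x}\int_{\theta(1)}^{\theta(x)}\frac FI(\hat D_{\mathcal A(s)})\,ds .
\]
Since $\xi(s)\sim\mu s$, we have $\theta(x)\sim\mu^{-1}\log x$. By the ergodic theorem for the Poisson process, the right side tends almost surely to $\EE[F/I]/\mu$. The left side is bounded and has mean $\EE F(\hat D_1)$. Hence every $\hat D_x$ has law $\QQ$.

\emph{Coupling.} Fix $K$. Let $E$ be the event that no interval $(\lambda_k,\lambda_{k+1}]$ with $k\ge K$ contains two points of $P$. Then $\PP(E^c)\le\sum_{k\ge K}k^{-2}$. For $s\ge\lambda_K$ put
\[
\tilde\xi(s)=s+\big(\kappa(K)+P(s)-P(\lambda_K)\big)\log2 .
\]
The values of $\tilde\xi$ just after its jumps form a delayed renewal process with the gap law above. This law has a density and a finite mean, so the process can be coupled with the stationary one in such a way that their points eventually coincide \cite[Chapter~III]{Lin}. Then $\tilde\xi(s)=\xi(s+S)$ for some random $S$ and all large $s$.

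On $E$, the functions $\mathrm e^{\tilde\xi(s)}$ and $\mathrm e^s2^{\kappa[s]}$ differ only on the intervals that contain a point of $P$. On each of these their integrals differ by at most $1$. As $\kappa(n)\le\log_2B_n=O(\log n)$, \eqref{eq:n} gives $\mathcal A(\lambda_n+S)\sim n$. Since $(\log\mathcal A)'\geq1$, it follows that $\lambda_n+S-\theta(n)\to0$.

The late jumps of $\kappa[\cdot]$ are those of $\tilde\xi$, delayed by $o(1)$. So, on $E$, the first $j$ jump times of $\hat\kappa_n$ and $\hat D_n$ differ by $o_\PP(1)$. Also, for large $n$ and all $r$, the quantity $\hat\kappa_n(r)$ is at most a finite random constant plus the number of jumps of $\xi$ in $(\theta(n)-r-1,\theta(n)+1]$. The law of this counting process does not depend on $n$, and it is asymptotic to $r$ as $r\to\infty$. Letting $K\to\infty$ gives both claims.
\end{proof}

Proposition~\ref{prop:size} follows from \eqref{eq:n} and Lemma~\ref{lem:past}.

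\section{Fluctuations of the degrees: proof of Theorem \ref{th:deg}}\label{sec:deg}

Let $S_i(n)$ be the number of non-root nodes with at least $i$ children. Put $Y_i(n)=S_i(n)-2^{-i}B_n$, so that $Y_0=0$, and let $Y=(Y_1,\dots,Y_m)$. It suffices to find the limit of $Y(n)/\sqrt{B_n}$.

We condition on $\mathcal K=\sigma(\kappa(n),n\ge1)$. The $B_n$ are then deterministic, and each non-doubling step chooses a uniform non-root node. At such a step, $S_i$ increases by one exactly when the chosen node has $i-1$ children. This has probability $2^{-i}+(Y_{i-1}-Y_i)/B$. At a doubling step, $Y$ becomes $2Y+O(1)$. Since $|Y|=O(B)$, both cases can be written as
\[
Y(k)=2^{\kappa(k)-\kappa(k-1)}\Big(\Id+\frac{J-\Id}{B_{k-1}}\Big)Y(k-1)+\zeta_k,\qquad k\geq 2,
\]
with $\zeta_k$ uniformly bounded. We set $\zeta_1=Y(1)$. At the non-doubling steps the $\zeta_k$ are martingale differences. Their conditional covariances tend almost surely to $\Sigma$, by the law of large numbers for the degrees.

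Put $r_k=\lambda_n-\lambda_k$. All the matrices above commute, and $B_j\ge j$. Hence
\[
Y(n)=\sum_{k=1}^nA_{k,n}\zeta_k,\qquad A_{k,n}=2^{\hat\kappa_n(r_k)}\mathrm e^{-r_k}\mathrm e^{r_kJ}\big(\Id+O(1/k)\big).
\]
As $J$ is nilpotent and $2^{6/5}<\mathrm e$, we have $\|A_{k,n}\|\le C\Theta_n$. The doubling steps therefore contribute $O(\Theta_n\kappa(n))=o_\PP(\sqrt n)$.

Let $M_n$ be the contribution of the other steps, divided by $\sqrt{B_n}$. Given $\mathcal K$, it is the final value of a martingale with increments at most $C\Theta_n/\sqrt n$. Since $B_n=B_k\mathrm e^{r_k}2^{\hat\kappa_n(r_k)}$,
\[
\frac{A_{k,n}\Sigma A_{k,n}^\top}{B_n}=\frac1{B_k}\,2^{\hat\kappa_n(r_k)}\mathrm e^{-3r_k}\,\mathrm e^{r_kJ}\big(\Sigma+O(1/k)\big)\mathrm e^{r_kJ^\top},
\qquad \frac1{B_k}\sim\lambda_{k+1}-\lambda_k .
\]
The steps with $r_k>R$ contribute at most $C\Theta_n\mathrm e^{-R}$ to the predictable quadratic variation. The remaining steps have $k\to\infty$ and give a Riemann sum, from which a tight number of doubling steps is omitted. So the predictable quadratic variation is $\Gamma_n+o_\PP(1)$, where $\Gamma_n$ is defined like $\Gamma$ with $\hat\kappa_n$ in place of $\hat D$.

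The matrix $\Gamma_n$ is $\mathcal K$-measurable and tight. The martingale central limit theorem \cite[Corollary~3.1]{HH}, applied given $\mathcal K$, yields
\[
\EE\big[\mathrm e^{\mathrm i\langle x,M_n\rangle}\mid\mathcal K\big]-\mathrm e^{-\langle x,\Gamma_nx\rangle/2}\to0\qquad\text{in probability}.
\]
Finally, $(n/B_n,\Gamma_n)\Rightarrow(I,\Gamma)$ by \eqref{eq:n} and Lemma~\ref{lem:past}. This proves the theorem.\qed

\section{The profile and the height}\label{sec:heights}

We use the continuous-time embedding of \cite{BM}. Every node of $\cT(t)$ carries a Poisson clock of rate one and is chosen when its clock rings. If $t_n$ is the time of the $n$th ring, we may take $\tau_n=\cT(t_n)$. The doublings form a Poisson process $D$ with jump times $d_1<d_2<\cdots$, and $\kappa(n)=D(t_n)$.

Write $\PP_D$ and $\EE_D$ for conditioning on $D$, and assume throughout that $D(t)\sim t$. Under $\PP_D$ the non-root nodes behave as independent particles:
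\begin{itemize}
\item at rate one, a particle gives birth to a particle one level higher;
\item at time $d_i$, each particle is replaced by two particles one level higher;
\item at time $d_i$, the two copies of the old root immigrate at level $1$.
\end{itemize}
We call the progeny of these two immigrants the \emph{families} $(i,+)$ and $(i,-)$.

\subsection{The profile: proof of Theorem \ref{th:profile}}

For $w\in\mathbb C\setminus\{0\}$ put
\[
Z_t(w)=\sum_{u\in\cT(t),\,|u|\ge1}w^{|u|},\qquad W_t(w)=\mathrm e^{-wt}(2w)^{-D(t)}Z_t(w),\qquad\psi(w)=\operatorname{Re}w+\log|2w| .
\]
A doubling turns $Z$ into $2w(Z+1)$. Hence
\begin{equation}\label{eq:W}
W_t(w)=\sum_{i\le D(t)}\mathrm e^{-wd_i}(2w)^{1-i}+M_t(w),
\end{equation}
where $M(w)$ is a centred $\PP_D$-martingale. It jumps by $w^{|u|+1}\mathrm e^{-wt}(2w)^{-D(t)}$ when a non-root node $u$ rings.

Locally uniformly in $w$ and in $y>0$,
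\[
|\mathrm e^{wt}(2w)^{D(t)}|=\mathrm e^{\psi(w)t+o(t)},\qquad \EE_DZ_t(y)\le\mathrm e^{\max(\psi(y),0)t+o(t)} .
\]
For $p\in(1,2]$ put $\chi_p(y)=\max(\psi(y^p),0)/p$. The Burkholder--Davis--Gundy inequality and $(\sum x_i^2)^{p/2}\le\sum|x_i|^p$ give
\begin{equation}\label{eq:Lp}
\Big\|\sup_{k\le t\le k+1}|W_t(w)-W_k(w)|\Big\|_{L^p(\PP_D)}\le\mathrm e^{(\chi_p(|w|)-\psi(w))k+o(k)} .
\end{equation}
The sum in \eqref{eq:W} is covered by this bound because $\chi_p\ge0$.

For an analytic function $f$, the supremum of $|f|^p$ on a disc is at most four times its average on the disc of twice the radius. So, at the cost of an arbitrarily small increase of the exponent, \eqref{eq:Lp} also holds with a supremum over a small disc around $w$ inside the norm. By Borel--Cantelli, the corresponding bound then holds almost surely for large $k$.

Let $z\in(z_-,z_+)$. Then $\psi(z)>0$, and the derivative of $\psi(z^p)/p$ at $p=1$ is $z\log z-z-\log2<0$. So we can choose $p$ with $\chi_p(z)<\psi(z)$. This has two almost sure consequences.
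\begin{enumerate}
\item[(i)] In a complex neighbourhood of $z$, the functions $W_t$ converge uniformly, and in $L^p(\PP_D)$, to an analytic function $W$.
\item[(ii)] Let $|w_0|=z$ and $w_0\ne z$. Summing \eqref{eq:Lp} shows that, near $w_0$, the exponential growth rate of $|Z_t|$ exceeds $\max(\chi_p(z),\psi(w_0))$ by arbitrarily little. This maximum is smaller than $\psi(z)$.
\end{enumerate}
By (ii) and compactness, $|Z_t(z\mathrm e^{\mathrm i\varphi})|\mathrm e^{-\psi(z)t}$ decays exponentially. The decay is uniform for $z$ in a compact subset of $(z_-,z_+)$ and $\delta\le|\varphi|\le\pi$, for any $\delta>0$.

\begin{lemma}
Almost surely, $W>0$ on $(z_-,z_+)$.
\end{lemma}

\begin{proof}
Split $W=W^++W^-$ according to the sign of the family. The same estimates show that $W^\pm$ are analytic. They are non-negative on the interval and independent given $D$.

Fix $z$. The contribution of the family $(i,\pm)$ to $W_t(z)$ is a positive martingale that is bounded in $L^p(\PP_D)$. So its limit is non-zero with a positive $\PP_D$-probability $f_i$. The sequence $(f_i)$ is stationary and ergodic, whence $\sum f_i=\infty$. The families are independent given $D$, so $W^\pm(z)>0$ almost surely.

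Thus $W^+$ has at most countably many zeros. By conditional independence, $W^-$ almost surely vanishes at none of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:profile}(a)]
Let $\mathcal X_t(k)$ be the number of nodes of $\cT(t)$ at height $k$. Cauchy's formula on the circle of radius $z=j/t$ gives
\[
\mathcal X_t(D(t)+j)=2^{D(t)}\mathrm e^jz^{-j}\,\frac1{2\pi}\int_{-\pi}^\pi\mathrm e^{j(\mathrm e^{\mathrm i\varphi}-1-\mathrm i\varphi)}W_t(z\mathrm e^{\mathrm i\varphi})\,d\varphi .
\]
By (ii), the range $|\varphi|\ge\delta$ contributes an exponentially small amount to the integral. By (i) and Laplace's method, the range $|\varphi|<\delta$ contributes $(W(z)+o(1))\sqrt{2\pi/j}$. Stirling's formula now gives
\begin{equation}\label{eq:prof}
\mathcal X_t(D(t)+j)\sim2^{D(t)}\frac{t^j}{j!}\,W(j/t),
\end{equation}
uniformly for $j/t$ in compact subsets of $(z_-,z_+)$.

Since $B_n=Z_{t_n}(1)$, we have $\lambda_n=t_n+\log W(1)+o(1)$. Also $2^{\kappa(n)}=B_n\mathrm e^{-\lambda_n}$. This gives (a) with $\mathcal W(z)=W(z)W(1)^{-z}$. As $\log B_n\sim\log n$, it also gives $t_n\sim\lambda_n\sim\kappa(n)\sim\mu^{-1}\log n$.
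\end{proof}

\begin{proof}[Proof of Theorem \ref{th:profile}(b)]
For $z\in(z_-,1)$ we have $\mathcal X_t(k)\le z^{-k}(1+Z_t(z))=z^{-k}\mathrm e^{\psi(z)t+o(t)}$. Letting $z\downarrow z_-$ gives the upper bound.

For the lower bound, fix a small $\eps>0$. Note that $\log2+z-z\log z$ equals $(1+z)\log(1/z)$ at $z=z_-$. So, by \eqref{eq:prof}, there is a finite random $R$ such that
\[
\log\mathcal X_s(k)\ge k\log(1/z_-)-C\eps s\qquad\text{whenever }s\ge R\text{ and }|k/s-(1+z_-+2\eps)|\le\eps .
\]
The root and the families founded after time $d_i$ form a subtree of $\cT(d_i+s)$. As a process in $s$, this subtree is a copy of $\cT$. Let $R_i$ be its value of $R$.

Attach to each doubling independent clocks for the two families that it founds. Then $R_i$ is a fixed function of an i.i.d.\ sequence shifted by $i$. By the ergodic theorem, for a large constant $R'$, the times $d_i$ with $R_i\le R'$ have positive density. Their gaps in $[0,t]$ are therefore $o(t)$.

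Given $\eps t\le k\le(1+z_-+\eps)t$, choose such a time with $t-d_i=k/(1+z_-+2\eps)+o(t)$. Its subtree shows that $\log\mathcal X_t(k)\ge k\log(1/z_-)-C\eps t$ for large $t$. For $k<\eps t$ the same bound follows from $\mathcal X_t(k)\ge1$.
\end{proof}

\subsection{The height: proof of Theorem \ref{th:height}}

Let $H(t)$ be the height of $\cT(t)$, and put
\[
K(t)=\frac{z_+t+D(t)\log(2z_+)}{\log z_+}\sim(1+z_+)t .
\]
By \eqref{eq:W}, $W_t(z_+)$ is a non-negative $\PP_D$-submartingale with bounded mean. It is therefore almost surely bounded, which gives
\begin{equation}\label{eq:upper}
H(t)\le K(t)+O(1).
\end{equation}
Combining this with \eqref{eq:prof} for $j/t$ close to $z_+$ proves that $H_n/\log n\to\gamma$ almost surely.

\begin{lemma}\label{lem:height}
We have $H(t)=K(t)+o_\PP(\sqrt t)$.
\end{lemma}

\begin{proof}
Only the lower bound remains. Fix $\eps>0$, and put $t_0=3\eps\sqrt t$ and $\tilde D(s)=D(t_0+s)-D(t_0)$. Consider the progeny of one particle alive at time $t_0$. For a member $u$ of this progeny, let $j_u(s)$ count the births by which its line has moved up during $[t_0,t_0+s]$. Give it the weight
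\[
w_u(s)=z_+^{j_u(s)}\mathrm e^{-z_+s}2^{-\tilde D(s)}=z_+^{\,j_u(s)-z_+s}\,2^{-(\tilde D(s)-s)} .
\]
The total weight is a $\PP_D$-martingale of mean one. Let $S$ be the total weight at time $t$ of the \emph{good} particles, namely those with $|\log w_u(s)|<\eps\sqrt t$ for all $s\le t-t_0$.

By the many-to-one formula, $\EE_DS$ is the probability of this constraint when $j_u$ is replaced by an independent Poisson process of rate $z_+$. Donsker's theorem applies to this process and to $\tilde D$. Wiener measure charges every open tube around a continuous path from $0$. Hence $1/\EE_DS$ is tight.

Now decompose $S^2$ according to the time at which two lines separate, and drop the constraint after that time. A separation from a particle of weight $w<\mathrm e^{\eps\sqrt t}$ contributes at most $Cw^2$. Separations occur at rate one and at the doubling times. Therefore
\[
\EE_DS^2\le C\mathrm e^{\eps\sqrt t}\big(1+t+D(t)\big).
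\]
By Cauchy--Schwarz, $\PP_D(S>0)\ge\mathrm e^{-2\eps\sqrt t}$ with probability tending to one.

Since $W(1)>0$, with high probability there are at least $\mathrm e^{t_0}=\mathrm e^{3\eps\sqrt t}$ particles at time $t_0$. Their progenies are independent given $D$, so with high probability one of them contains a good particle. Its height is at least
\[
\tilde D(t-t_0)+j_u(t-t_0)\ge K(t)-K(t_0)-\eps\sqrt t/\log z_+ .
\]
With high probability this exceeds $K(t)-C\eps\sqrt t$.
\end{proof}

We can now finish the proof of Theorem~\ref{th:height}. We have
\[
t_n=\lambda_n+O(1)=\log n-\kappa(n)\log2+O_\PP(1).
\]
By \eqref{eq:kappa}, $t_n$ lies within $O_\PP(\sqrt{\log n})$ of $\mu^{-1}\log n$. Apply Lemma~\ref{lem:height} on a finite grid of mesh $\eps\sqrt{\log n}$ around this value, and use that $H$ and $K$ are non-decreasing. This gives
\[
H_n=K(t_n)+o_\PP(\sqrt{\log n})=\gamma\log n-\alpha\big(\kappa(n)-\mu^{-1}\log n\big)+o_\PP(\sqrt{\log n}).
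\]
By Theorem~\ref{th:profile}(a), the conditional law of $|u_n^{(i)}|-\kappa(n)$ given the process is within $o(1)$ of the Poisson law of mean $\lambda_n$, in total variation. Finally,
\[
\kappa(n)+\lambda_n=\tfrac2\mu\log n+(1-\log2)\big(\kappa(n)-\mu^{-1}\log n\big)+O_\PP(1).
\]
The theorem follows from \eqref{eq:kappa} and the central limit theorem for the Poisson law.\qed

\section{The size of the tree doubling everywhere}\label{sec:every}

We again work in continuous time: each node rings at rate one and is then doubled. These dynamics make sense from any finite rooted tree. We will show that the height and the logarithm of the size both grow like $\mathrm e^{ct}$. The upper bound comes from a supermartingale. The lower bound comes from a moment of order slightly above one, in the spirit of Kahane and Peyri\`ere~\cite{KP}. Copies of a node share part of their history, so the process is not a branching random walk. Lemma~\ref{lem:G} controls this dependence.

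\subsection{Martingales}

Call $\ell(v)=|v|+1$ the \emph{level} of $v$, and let $\cH(t)$ be the largest level at time $t$. Write $u\succeq v$ if $u$ lies in the subtree rooted at $v$. Put
\[
\Phi_{t,v}(p)=\sum_{\text{leaves }u\succeq v}\mathrm e^{p\ell(u)},\qquad\Phi_t=\Phi_{t,\mathrm{root}},\qquad L_t=\log\Phi_t,\qquad a(p)=2\mathrm e^p-1 .
\]
Thus $\Phi_t(0)$ is the number of leaves, and $L_t'(0)$ is their average level.

A ring at $v$ adds $a(p)\Phi_{t,v}(p)$ to $\Phi_t(p)$, and $\sum_v\Phi_{t,v}=\Phi_t'$. So $\Phi_t(p)$ has drift $a(p)\Phi'_t(p)$. For $p>-\log2$, let
\[
\phi_s(p)=-\log\big(2-(2-\mathrm e^{-p})\mathrm e^{-s}\big)
\]
be the flow of the equation $\dot p=-a(p)$. Then $\Phi_s(\phi_s(p))$ is a non-negative local martingale.

Put $p_*=\log(c/2)$. The definition of $c$ gives
\[
a'(p_*)=c,\qquad a(p_*)=cp_* .
\]
Let $\pi(s)=\phi_s(p_*)$. This function decreases from $p_*$ to $-\log2$, and it vanishes at $T=\log(2-2/c)<1$.

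Each ring adds a leaf, so for $s\le T$ the number of rings up to time $s$ is at most $\Phi_s(\pi(s))$. By optional stopping, there is no explosion before time $T$, whatever the initial tree. By the Markov property there is no explosion at all.

We use two further properties, both immediate from the dynamics.
\begin{enumerate}
\item[(P1)] If $\ell(v)=m$, then the copies of $v$ and their ancestors evolve as the process started from a path with $m$ nodes. The copies of $v$ are its leaves. So the height and the number of leaves dominate those of the process started from this path.
\item[(P2)] Disjoint subtrees evolve as independent versions of the process, if we follow the left copy whenever a node above one of them rings.
\end{enumerate}

\begin{lemma}\label{lem:copies}
Starting from a path with $m$ nodes, $\PP(\Phi_s(0)\le\mathrm e^{ms/4})\le\mathrm e^{-ms/4}$.
\end{lemma}

\begin{proof}
Since $a(-\log2)=0$, we have $\Phi_s(-\log2)=2^{-m}$ for all $s$. Since $a(-\log4)=-\frac12$ and all leaves have level at least $m$, we have $\EE\Phi_s(-\log4)\le4^{-m}\mathrm e^{-ms/2}$. By Cauchy--Schwarz, $4^{-m}\le\Phi_s(0)\Phi_s(-\log4)$. Hence $\EE[1/\Phi_s(0)]\le\mathrm e^{-ms/2}$, and Markov's inequality concludes.
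\end{proof}

\begin{lemma}\label{lem:G}
There are constants $K,\eta>0$ such that, for all small $b>0$, there is a deterministic function $\Delta\colon[0,T]\to[b^2,\infty)$ with the following properties. We have $\Delta(0)=Kb^2$, and $\Delta\ge\eta b$ on $[T/2,T]$. For any initial tree, if
\[
G_s=\sum_v\mathrm e^{\Delta(s)\ell(v)}\,\Phi_{s,v}(\pi(s))^{1+b},
\]
then $(\mathrm e^{-40s/b^2}G_s)_{s\le T}$ is a supermartingale. Moreover,
\begin{equation}\label{eq:G0}
G_0\le\cH(0)\,\mathrm e^{Kb^2\cH(0)}\,\Phi_0(p_*)^{1+b}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\beta=1+b$, $q(s)=\phi_s(\beta p_*+Kb^2)$ and $\Delta=q-\beta\pi$. For small $b$ we have $q\le2$. The function $g(p)=a(p)-pa'(p)$ is positive on $[0,p_*)$ and vanishes at $p_*$. Let $C_0=2\mathrm e^2$. As long as $\Delta\ge0$, Taylor's formula gives
\[
\dot\Delta=\beta a(\pi)-a(\beta\pi+\Delta)\ge b\,g(\pi)-C_0b^2-C_0\Delta .
\]
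With $K=(1+C_0)\mathrm e^{C_0}$, it follows that
\[
\Delta(s)\ge b^2+b\,\mathrm e^{-C_0}\int_0^sg(\pi(r))\,dr,\qquad s\le T.
\]
This gives the stated bounds on $\Delta$.

Write $G=\sum_vg_v$, where
\[
g_v=\mathrm e^{q\ell(v)}\Psi_v^\beta,\qquad\Psi_v=\sum_{\text{leaves }u\succeq v}\mathrm e^{\pi(\ell(u)-\ell(v))}.
\]
A ring at a node $w$ changes $G$ in three ways.

\emph{Nodes $v\succeq w$.} Each is replaced by two copies, one level higher and with the same $\Psi_v$. This adds $a(q)g_v$. There are $\ell(v)$ choices of $w$, so this drift is cancelled exactly by the variation $\dot q=-a(q)$.

\emph{The new node.} It adds $(2\mathrm e^\pi)^\beta g_w$. The total drift from this is at most $c^2G$.

\emph{Strict ancestors $v$ of $w$.} Here $\Psi_v$ increases by $x_{v,w}=a(\pi)\mathrm e^{\pi(\ell(w)-\ell(v))}\Psi_w$. We use the inequality
\[
(y+x)^\beta\le y^\beta+\beta y^{\beta-1}x+x^\beta,\qquad x,y\ge0,\quad 1\le\beta\le2 .
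\]
Since $\sum_{w\succ v}x_{v,w}=a(\pi)\,\partial_\pi\Psi_v$, the linear terms are cancelled exactly by the variation $\dot\pi=-a(\pi)$. The remaining terms add up to
\[
\sum_w\sum_{v\prec w}\mathrm e^{q\ell(v)}x_{v,w}^\beta=a(\pi)^\beta\sum_wg_w\sum_{v\prec w}\mathrm e^{-\Delta(\ell(w)-\ell(v))}\le\frac{c^2}{\Delta}\,G .
\]

Altogether, the drift of $G$ is at most $2c^2b^{-2}G\le40b^{-2}G$. Localisation and Fatou's lemma give the supermartingale property. Finally, \eqref{eq:G0} follows from $\Phi_{0,v}\le\Phi_0$ and $\sum_v\Phi_{0,v}\le\cH(0)\Phi_0$.
\end{proof}

\subsection{Growth in continuous time}

\begin{lemma}\label{lem:growth}
Let $h$ be a large integer and $\delta=h^{-1/20}$. Start from any tree with $\cH(0)\ge h$. Then, with probability at least $1-2\exp(-h^{4/5}/4)$,
\[
\cH(\delta+\delta^2)\ge h\,\mathrm e^{c\delta-C\delta^2}\qquad\text{and}\qquad L_{T+\delta^2}(0)\ge p_*h\,(1-C\delta^2).
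\]
\end{lemma}

\begin{proof}
\emph{Step 1: a single path.} Start from a path with $h'\in[h/2,h]$ nodes. Put $b=h^{-1/4}$ and $\mathcal Z_s=\mathrm e^{-p_*h'}\Phi_s(\pi(s))$. The term of the root shows that $G_s\ge\Phi_s(\pi(s))^{1+b}$. So Lemma~\ref{lem:G} gives $\EE\mathcal Z_S^{1+b}\le\mathrm e^{C\sqrt h}$ for all stopping times $S\le T$. In particular $\mathcal Z$ is a true martingale of mean one. By H\"older's inequality,
\begin{equation}\label{eq:PZ}
\PP(\mathcal Z_s\ge\tfrac12)\ge2^{-(1+b)/b}\big(\EE\mathcal Z_s^{1+b}\big)^{-1/b}\ge\mathrm e^{-Ch^{3/4}},\qquad s\le T .
\end{equation}
Taking $s=T$, we get $L_T(0)\ge p_*h'-\log2$ with probability at least $\mathrm e^{-Ch^{3/4}}$.

Next let $p'=\phi_\delta(p_*-\delta)$. By Markov's inequality, $L_\delta(p')\le(p_*-\delta)h'+h^{4/5}$ outside an event of probability $\mathrm e^{-h^{4/5}}$. This is negligible compared with \eqref{eq:PZ}. If this bound holds and $\mathcal Z_\delta\ge\frac12$, then
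\[
(\pi(\delta)-p')\,\cH(\delta)\ge L_\delta(\pi(\delta))-L_\delta(p')\ge\delta h'-h^{4/5}-\log2\ge\delta h'(1-C\delta^3).
\]
Since $\partial_p\phi_\delta(p)=\exp(-\int_0^\delta a'(\phi_s(p))\,ds)$ and $a'(p_*)=c$, we have $\pi(\delta)-p'\le\delta\,\mathrm e^{-c\delta+C\delta^2}$. Hence $\cH(\delta)\ge h'\mathrm e^{c\delta-C\delta^2}$ with probability at least $\mathrm e^{-Ch^{3/4}}$.

\emph{Step 2: many independent attempts.} Return to the given tree. Let $v$ be the node of level $m=\lceil\delta^2h\rceil$ on a longest path, and note that $m\delta^2\ge h^{4/5}$. By (P1) and Lemma~\ref{lem:copies}, the node $v$ has at least $\exp(h^{4/5}/4)$ copies at time $\delta^2$, except with probability $\exp(-h^{4/5}/4)$.

The subtrees rooted at these copies are disjoint. Each contains a path from its root with $h'=h-m+1\ge h(1-\delta^2)$ nodes. By (P1) and (P2), each of the two bounds of Step~1 is attained by at least one of these subtrees, except with probability $\exp(-\mathrm e^{h^{4/5}/4-Ch^{3/4}})$.
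\end{proof}

From now on the process starts from a single node. The function $\cH$ increases by unit steps, and it tends to infinity because the root rings infinitely often. Let $S_h$ be the time at which it reaches $h$.

\begin{proposition}\label{prop:growth}
There is a random variable $\omega\in(0,\infty)$ such that, almost surely,
\[
L_t(p_*)\sim p_*\cH(t)\sim\omega\mathrm e^{ct},\qquad L_t(0)\sim\omega\mathrm e^{c(t-T)},\qquad L_t'(0)\sim c\,L_t(0).
\]
\end{proposition}

\begin{proof}
\emph{Lower bound on the height.} Starting at time $S_h$, apply Lemma~\ref{lem:growth} repeatedly along the deterministic sequence
\[
h_0=h,\qquad\delta_k=h_k^{-1/20},\qquad h_{k+1}=\lceil h_k\mathrm e^{c\delta_k-C\delta_k^2}\rceil .
\]
For large $h$ we have $\delta_k\le\log(h_{k+1}/h_k)\le C\delta_k$. The first inequality gives $\delta_k^2\le C(\delta_k-\delta_{k+1})$, so $\sum\delta_k^2\le C\delta_0$. The second gives $\sum\delta_k=\infty$.

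The total probability of failure is at most $2\sum_{j\ge h}\exp(-j^{4/5}/4)$, which is summable in $h$. So, almost surely, for all large $h$ and all $u\ge0$,
\[
\cH(S_h+u)\ge h\exp(cu-Ch^{-1/20}),\qquad L_{S_h+T+h^{-1/10}}(0)\ge(1-o(1))\,p_*h .
\]
Take $h=\cH(t)$, so that $S_h\le t$. By monotonicity, $\cH(t+u)\ge(1-o(1))\mathrm e^{cu}\cH(t)$ as $t\to\infty$, uniformly in $u\ge0$. Hence $\mathrm e^{-ct}\cH(t)$ has a limit in $(0,\infty]$. Also, for every $\eps>0$,
\begin{equation}\label{eq:lowL}
L_{t+T+\eps}(0)\ge(1-o(1))\,p_*\cH(t).
\end{equation}

\emph{Upper bound on the height.} The drift of $L_t(p_*)$ is
\[
\sum_v\log\Big(1+a(p_*)\frac{\Phi_{t,v}(p_*)}{\Phi_t(p_*)}\Big)\le a(p_*)L_t'(p_*)\le c\,p_*\cH(t).
\]
Moreover $p_*\cH(t)\le L_t(p_*)$. Therefore
\[
\mathrm e^{-ct}L_t(p_*)+c\int_0^t\mathrm e^{-cs}\big(L_s(p_*)-p_*\cH(s)\big)\,ds
\]
is a non-negative supermartingale whose second term is non-decreasing. So $\mathrm e^{-ct}L_t(p_*)$ has a finite limit $\omega$, and the integral converges. The integrand has a limit, which must then be zero. Thus $\omega=\lim p_*\mathrm e^{-ct}\cH(t)>0$.

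\emph{The number of leaves and their average level.} Fix $p\in(-\log2,p_*]$, and let $s$ solve $\pi(s)=p$. Then $\mathrm e^{-s}=\mathrm e^{-T}(2-\mathrm e^{-p})$. Given the process up to time $t-s$, the mean of $\Phi_t(p)$ is at most $\Phi_{t-s}(p_*)$. By Markov's inequality and Borel--Cantelli, $L_t(p)\le L_{t-s}(p_*)+t$ for all large $t\in\eps\mathbb N$. Since $L_t(p)$ is non-decreasing in $t$ and $\eps$ is arbitrary,
\[
\limsup_{t\to\infty}\mathrm e^{-ct}L_t(p)\le\omega\mathrm e^{-cT}(2-\mathrm e^{-p})^c .
\]
For $p=0$, this and \eqref{eq:lowL} give $L_t(0)\sim\omega\mathrm e^{c(t-T)}$. Consequently $\limsup L_t(p)/L_t(0)\le(2-\mathrm e^{-p})^c$. By convexity, for small $p>0$,
\[
\frac{L_t(0)-L_t(-p)}p\le L_t'(0)\le\frac{L_t(p)-L_t(0)}p .
\]
Divide by $L_t(0)$, let $t\to\infty$, and then let $p\downarrow0$. As $(2-\mathrm e^{-p})^c$ has derivative $c$ at zero, we obtain $L_t'(0)\sim cL_t(0)$.
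\end{proof}

We also need to know that large subtrees occur only near the root.

\begin{lemma}\label{lem:spread}
For every $\eps>0$ there is a constant $\eps'>0$ with the following property. Almost surely, for all large $t$, every node with $\ell(v)\ge\eps L_t(0)$ satisfies $\log\Phi_{t,v}(0)\le(1-\eps')L_t(0)$.
\end{lemma}

\begin{proof}
Fix a small $b$ and $\rho\in(0,T/2)$. Apply Lemma~\ref{lem:G} to the process restarted at each time $r\in\rho\mathbb N$. We use the maximal inequality, Borel--Cantelli, \eqref{eq:G0} and Proposition~\ref{prop:growth}. They show that, almost surely as $r\to\infty$,
\[
\sup_{s\le T}\log G_s\le\log G_0+40b^{-2}+r\le\big(1+b+Kb^2/p_*+o(1)\big)L_r(p_*).
\]
Given a large $t$, choose $r$ with $s=t-r\in[T-\rho,T]$. Then $\pi(s)\ge0$, $\Delta(s)\ge\eta b$ and $L_r(p_*)\le(\mathrm e^{c\rho}+o(1))L_t(0)$. Since $1/p_*<2$, every node $v$ satisfies
\[
(1+b)\log\Phi_{t,v}(0)+\eta b\,\ell(v)\le(1+b+2Kb^2)\,\mathrm e^{c\rho}L_t(0).
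\]
It remains to choose $b<\eta\eps/(4K)$, and then $\rho$ small enough.
\end{proof}

\subsection{Discrete time: proof of Theorem \ref{th:every}}

Let $t_n$ be the time of the $n$th ring, so that the tree at time $t_n$ is $\tau_n^\infty$.

\begin{lemma}\label{lem:UI}
The sequence $(H_n^\infty/\log n)_{n\ge2}$ is bounded in $L^2$.
\end{lemma}

\begin{proof}
At time $S_h$ there are at most $2^h$ leaves, so $\Phi_{S_h}(p_*)\le c^h$. Since $\pi(T/2)>0$, Markov's inequality gives a constant $K'$ such that
\[
\PP\big(\cH(S_h+T/2)\ge K'h\big)\le c^h\mathrm e^{-\pi(T/2)K'h}\le\mathrm e^{-h}.
\]
By (P1) and Lemma~\ref{lem:copies}, there are at least $\mathrm e^{hT/16}$ leaves at time $S_h+T/4$, except with probability $\mathrm e^{-hT/16}$. The number of rings in the next $T/4$ units of time then dominates a Poisson variable of mean $T\mathrm e^{hT/16}/4$.

For $h\ge C\log n$, Chebyshev's inequality gives $\PP(t_n>S_h+T/2)\le C\mathrm e^{-hT/16}$. Thus $\PP(H_n^\infty\ge K'h)\le C\mathrm e^{-hT/16}$ for all such $h$.
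\end{proof}

Write $N_n=|\tau_n^\infty|$. Let $F_n$ be the number of leaves of $\tau_n^\infty$, and $F_n(v)$ the number of leaves $u\succeq v$. Every internal node has two children, so $N_n=2F_n-1$, and doubling $v$ adds $2F_n(v)$ nodes. Hence
\begin{equation}\label{eq:drift}
\EE[N_{n+1}-N_n\mid\tau_n^\infty]=\frac2{N_n}\sum_vF_n(v)=\frac{2F_n}{2F_n-1}\,L'_{t_n}(0)\le2(H_n^\infty+1).
\end{equation}
Lemma~\ref{lem:UI} now gives $\EE N_n=O(n\log n)$. Also $N_n$ is increasing and $N_n\ge n$. So Markov's inequality and Borel--Cantelli along the powers of two give
\[
L_{t_n}(0)=\log F_n\sim\log n\qquad\text{almost surely}.
\]

By Proposition~\ref{prop:growth}, $H_n^\infty/\log n\to\mathrm e^{cT}/p_*$ almost surely, which is the stated constant. By the same proposition, the conditional mean in \eqref{eq:drift} is almost surely asymptotic to $c\log n$. This conditional mean equals $2$ plus the average height of the nodes, as observed in \cite[Section~5]{BM}. That proves the claim on the average height. By Lemma~\ref{lem:UI} the asymptotics also hold in $L^1$, and summing over $n$ gives
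\[
\EE N_n\sim c\,n\log n .
\]

Next fix $\eps>0$, take $\eps'$ from Lemma~\ref{lem:spread}, and truncate the increments:
\[
\xi_n=(N_{n+1}-N_n)\,\mathbf 1\{N_{n+1}-N_n\le2n^{1-\eps'/2}\}.
\]
By Lemma~\ref{lem:spread}, for large $n$ the truncation affects only nodes of level less than $\eps L_{t_n}(0)$. These contribute at most $\eps L_{t_n}(0)F_n$ to $\sum_vF_n(v)$. So, almost surely,
\[
\EE[\xi_n\mid\tau_n^\infty]\ge(c-\eps-o(1))\log n .
\]
Moreover $\EE\xi_n^2\le Cn^{1-\eps'/2}\log n$, so $\sum n^{-2}\EE\xi_n^2<\infty$. The strong law for martingales gives $\sum_{k<n}(\xi_k-\EE[\xi_k\mid\tau_k^\infty])=o(n)$. Since $\eps$ is arbitrary,
\[
\liminf_{n\to\infty}\frac{N_n}{n\log n}\ge c\qquad\text{almost surely}.
\]

By bounded convergence, the negative part of $N_n/(n\log n)-c$ tends to zero in $L^1$. The mean of $N_n/(n\log n)-c$ also tends to zero. Hence $N_n/(n\log n)\to c$ in $L^1$. An almost surely convergent subsequence shows that the lower limit is exactly $c$. Finally, the root is chosen infinitely often, and each time $N_{n+1}=2N_n+1$. So the upper limit is at least $2c$.\qed

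\begin{remark}
We have not determined the almost sure upper limit of $|\tau_n^\infty|/(n\log n)$, nor whether it is finite.
\end{remark}

\end{document}
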